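\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\FF}{\mathbb F}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title[Minimum generating sets of permutation groups]{The Minimum Generating Set Problem for Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a permutation group of degree $n$, given by generators. We prove that a generating set of smallest cardinality for $G$, or for any quotient of $G$, can be found deterministically in time polynomial in $n$. The previous algorithms were either randomised or polynomial only in $|G|$. We also show that, for an arbitrary finite group $G$, at most $8(\log_2|G|)^3$ subsets have to be tested, once a chief series and the generating pairs of the relevant almost simple groups are known.
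\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ we write $d(G)$ for the least number of elements that generate $G$. The minimum generating set problem asks for $d(G)$ such elements. Following Lucchini and Thakkar \cite{LT}, a \emph{generating test} decides whether a given subset generates $G$, or a given quotient of $G$. If $G\leq\sym(n)$, one test takes time polynomial in $n$, although $|G|$ may be as large as $n!$. This leads to the following question.

\begin{question}\label{q}
Is there a deterministic algorithm that finds a minimum generating set of a permutation group in time polynomial in its degree?
\end{question}

For solvable groups the problem was solved by Lucchini and Menegazzo \cite{LM94}. Its complexity was later studied by Arvind and Tor\'an \cite{AT} and by Das and Thakkar \cite{DT}. Lucchini and Thakkar \cite{LT} proved that $|G|^{13/5}$ generating tests always suffice. Hence the problem is in $\mathrm P$ for groups given by multiplication tables, and it is even in $\mathrm{NC}$ for such groups \cite{CGLW}. For $G\leq\sym(n)$ the bound in \cite{LT} is $n^2\lambda(G)^{13/5}$, where $\lambda(G)$ is the largest order of a non-abelian chief factor. This can be exponential in $n$. Holt and Tracey \cite{HT} gave a randomised variant with expected running time polynomial in $n$. More recently, quantum algorithms have been found for some classes of black-box groups \cite{DKST}.

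The algorithms in \cite{LM94,LT,HT} descend a chief series, and rely on a lemma of Gasch\"utz \cite{gaz}. Suppose that $N\trianglelefteq G$ and $G=\langle g_1,\dots,g_d\rangle N$. We call the elements of $g_1N\times\dots\times g_dN$ the \emph{lifts} of $(g_1,\dots,g_d)$.

\begin{lemma}\label{gaz}
If $d(G)\leq d$, then some lift of $(g_1,\dots,g_d)$ generates $G$.
\end{lemma}

The lemma is proved by counting, and does not say which lift to take. When $N$ is a non-abelian minimal normal subgroup, the lift is found in \cite{LT} by a search through a power of $N$, and in \cite{HT} by random sampling. We construct a short list of lifts that contains a generating one whenever there is any. This answers Question \ref{q}. From now on all algorithms are deterministic, permutation groups are given by generators, and polynomial time refers to the length of the input.

\begin{thm}\label{main}
Given $K\trianglelefteq G\leq\sym(n)$, a minimum generating set of $G/K$ can be computed in polynomial time.
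\end{thm}

The same proof makes Lemma \ref{gaz} effective.

\begin{thm}\label{effective}
Let $K\leq M$ be normal subgroups of $G\leq\sym(n)$, and let $G=\langle g_1,\dots,g_d\rangle M$. In polynomial time one can decide whether $d(G/K)\leq d$ and, if so, find $m_1,\dots,m_d\in M$ with $G=\langle g_1m_1,\dots,g_dm_d\rangle K$.
\end{thm}

For an abstract group we obtain the following bound on the number of tests. Logarithms are to base $2$ unless another base is shown.

\begin{thm}\label{tests}
Let $G$ be a nontrivial finite group with a known chief series. Suppose that, for each non-abelian composition factor $S$, the pairs in $\aut S$ that generate a subgroup containing $S$ are known. Then a minimum generating set of $G$ can be found with at most $8(\log|G|)^3$ generating tests.
\end{thm}

The lists of pairs in Theorem \ref{tests} depend only on $S$. The work of compiling them is not part of this count, and we do not prove a polylogarithmic bound for it. Theorems \ref{main} and \ref{effective} assume no such data: the pairs that are needed are constructed in Section \ref{large}. The exponents in these two theorems are large, and for practical purposes the algorithm of \cite{HT} is preferable.

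Our proofs use several consequences of the classification of the finite simple groups. The idea in Section \ref{nonab} of excluding diagonal subgroups by comparing the $r$-parts of the orders of cycle products comes from Lucchini and Menegazzo \cite{LM97}.

\section{Cosets of a simple group}

Let $S$ be a finite non-abelian simple group, identified with its group of inner automorphisms. In this section a coset is a coset of $S$ in $\aut S$. We say that $(\pi,\tau)\in(\aut S)^2$ is a \emph{generating pair} if $S\leq\langle\pi,\tau\rangle$. Two pairs are \emph{equivalent} if they are conjugate under $\aut S$.

For a prime $r$, we denote by $k_r$ the $r$-part of an integer $k$, and by $|y|_r$ the $r$-part of the order of an element $y$. We call $r$ \emph{separating} for $S$ if every coset contains elements $y,y'$ with $|y|_r\neq|y'|_r$. The next result is due to Lucchini and Menegazzo \cite{LM97}; see also \cite[Lemma 6]{LN}.

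\begin{lemma}\label{sep}
Every finite non-abelian simple group has a separating prime.
\end{lemma}

A standard argument of Frobenius type turns this into a quantitative statement.

\begin{lemma}\label{many}
Let $r$ be separating for $S$, let $a\in\aut S$, and let $e$ be a power of $r$. Then $Y=\{y\in aS : |y|_r\neq e\}$ has at least $|S|^{1/2}$ elements.
\end{lemma}

\begin{proof}
Let $A=\langle S,a\rangle$. Define a class function $f$ on $A$ by $f(y)=|A|_r$ if $|y|_r\neq e$, and $f(y)=0$ otherwise. Let $E=P\times Q$ be a nilpotent subgroup of $A$, with Sylow $r$-subgroup $P$. On $E$ the function $f$ depends only on the component in $P$, and its values are multiples of $|P|$. So its inner product with any character of $E$ is an algebraic integer. By Brauer's induction theorem and Frobenius reciprocity, the same is true of $\langle f,\chi\rangle$ for every character $\chi$ of $A$. Summing over the linear characters of the cyclic group $A/S$, we get
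$$\sum_\chi\chi(a)\langle f,\chi\rangle=\frac{|A|_r|Y|}{|S|}.$$
Hence $|S|/|S|_r$ divides $|Y|$. The set $Y$ is not empty, and $|S|_r^2<|S|$ by \cite[Theorem 3.6]{KLST}.
\end{proof}

\begin{lemma}\label{pairs}
For any $a,b\in\aut S$, the set $aS\times bS$ contains at least $|S|/(2\log|S|)$ pairwise inequivalent generating pairs.
\end{lemma}

\begin{proof}
The almost simple group $A=\langle S,a,b\rangle$ satisfies $d(A)=\max\{2,d(A/S)\}=2$ by \cite{DVL}. By a theorem of Detomi and Lucchini \cite{DL}, in the form stated in \cite[Lemma 5]{LT}, at least $53|S|^2/90$ pairs in $aS\times bS$ generate $A$. An equivalence class has at most $|\aut S|$ members, and $|\out S|\leq\log|S|$ by \cite{kohl}.
\end{proof}

\section{Abelian minimal normal subgroups}

Here no new argument is needed.

\begin{prop}\cite[Theorem 4]{LM94}\label{ab}
Let $N=\langle e_1,\dots,e_l\rangle$ be an abelian minimal normal subgroup of a finite group $G=\langle g_1,\dots,g_d\rangle N$. If $d(G)\leq d$, then $G$ is generated either by $(g_1,\dots,g_d)$ or by one of the $dl$ tuples obtained from it by replacing a single $g_i$ with some $g_ie_j$.
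\end{prop}

Thus $dl+1$ tests either find a generating lift or show that there is none. We may take $l\leq\log|N|$.

\section{Non-abelian minimal normal subgroups}\label{nonab}

In this section $N=\prod_{v\in I}S_v$ is a minimal normal subgroup of a finite group $G$, and the factors $S_v$ are isomorphic to a non-abelian simple group $S$. We assume that $G=\langle g_1,\dots,g_d\rangle N$ with $d\geq2$, and we fix a separating prime $r$ for $S$.

The free group $F$ on $X_1,\dots,X_d$ acts transitively on $I$, with $X_i$ permuting the factors as $g_i$ does. Let $\Gamma$ be the connected graph with vertex set $I$ and with an edge $(v,i)$ from $v$ to $vX_i$ for each $v\in I$ and $1\leq i\leq d$. A word in $F$, read from a vertex, determines a path in $\Gamma$.

Choose a cycle $C$ of $X_1$ on $I$ whose length $\ell$ has the least possible $r$-part, and choose $o\in C$. For $v\in C$ let $k(v)$ be the least positive integer with $vX_2^{k(v)}\in C$. We call the path that reads $X_2^{k(v)}$ from $v$ the \emph{excursion} from $v$. An excursion has no repeated edge, and only its first edge starts in $C$. Distinct excursions have no edge in common. Put
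$$C_0=\{v\in C : k(v)=k(o)\},\qquad u=X_2^{k(o)}X_1^j,$$
where $0\leq j<\ell$ is such that $ou=o$. We single out the following closed paths.
\begin{enumerate}[(a)]
\item For each cycle $D$ of $X_1$, the path reading $X_1^{|D|}$ from a chosen vertex of $D$. For $D=C$ we choose $o$.
\item For each cycle $D$ of $u$ contained in $C_0$, the path reading $u^{|D|}$ from a chosen vertex of $D$. One such cycle is $\{o\}$.
\end{enumerate}
These paths, and the first edge of each of them, are said to be \emph{marked}.

\begin{lemma}\label{marked}
List the marked paths with those of type {\rm(a)} first. Then the first edge of a marked path occurs exactly once in that path, and does not occur in any earlier one. Moreover $\Gamma$ has a spanning tree containing no marked edge.
\end{lemma}

\begin{proof}
A path of type (a) traverses once each edge $(v,1)$ with $v\in D$, and no other edge. A path of type (b) traverses once the excursion from each vertex of $D$, and its remaining edges have the form $(v,1)$. This gives the first statement.

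Now delete the marked edges. Each cycle of $X_1$ loses only one of its edges $(v,1)$, so it stays connected. The ends of a marked edge $(v,2)$ are still joined by the rest of the excursion from $v$, followed by a path inside $C$. So $\Gamma$ stays connected.
\end{proof}

Fix such a tree $T$. The number of edges outside $T$ is
$$\rho=(d-1)|I|+1\geq2.$$
Let $w_v$ be the word read along $T$ from $o$ to $v$. We identify $S=S_o$ with $S_v$ through conjugation by $w_v(g_1,\dots,g_d)$.

Let $x=(x_1,\dots,x_d)$ be a lift. Conjugation by $x_i$ maps $S_v$ onto $S_{vX_i}$, and so defines an element of $\aut S$, the \emph{label} of $(v,i)$. Multiplying $x_i$ on the right by an element of $N$ multiplies this label by the component of that element at $vX_i$. Thus each edge has a coset of $S$ attached to it, and the lifts correspond bijectively to the choices of one label from each of these cosets.

A lift is \emph{normalised} if all edges of $T$ have label $1$, as they do for $(g_1,\dots,g_d)$. There are $|S|^\rho$ normalised lifts. Every lift is conjugate to a normalised one under $N$: choose the components of the conjugating element successively along $T$.

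The \emph{value} of a path is the product of its labels, inverted on edges that are traversed backwards. Its coset does not depend on $x$. If $w\in F$ fixes $v$, we write $[w]_v$ for the value of the path reading $w$ from $v$. This is the automorphism induced by $w(x)$ on $S_v$. If $U$ is the stabiliser of $o$ in $F$, we obtain a homomorphism
$$\phi_x\colon U\to\aut S,\qquad w\mapsto[w]_o.$$
A normalised lift is determined by $\phi_x$, since the label of $(v,i)$ is $\phi_x(w_vX_iw_{vX_i}^{-1})$.

Let $\pi=[X_1^\ell]_o$ and $\tau=[u]_o$ be the values of the two marked paths starting at $o$. We call a normalised lift \emph{admissible} if the following hold.
\begin{enumerate}[(1)]
\item $(\pi,\tau)$ is a generating pair.
\item The value $y$ of the path of type (a) belonging to a cycle $D\neq C$ satisfies $|y|_r\neq|\pi^{\lcm(\ell,|D|)/\ell}|_r$.
\item The value $y$ of the path of type (b) belonging to a cycle $D\neq\{o\}$ satisfies $|y|_r\neq|\tau^{|D|}|_r$.
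\end{enumerate}

\begin{prop}\label{dich}
Let $x$ be admissible and $H=\langle x_1,\dots,x_d\rangle$. Then $H=G$ or $H\cap N=1$.
\end{prop}

\begin{proof}
Suppose that $H\cap N\neq1$. As $H$ is transitive on $I$, the projection of $H\cap N$ to $S_o$ is nontrivial. It is normalised by $\phi_x(U)$, which contains $S$ by (1). So $H\cap N$ projects onto $S_o$, and hence onto every $S_v$.

Write $v\sim v'$ if the projections of $H\cap N$ to $S_v$ and to $S_{v'}$ have the same kernel. This is an $F$-invariant equivalence relation. Let $B$ be the class of $o$. If $B=\{o\}$, then the kernels are distinct, with non-abelian simple quotients. In that case $N\leq H$ and $H=G$. So suppose that $o\neq v\in B$. If $w\in F$ fixes both $o$ and $v$, then
\begin{equation}\label{order}
[w]_o\text{ and }[w]_v\text{ have the same order.}
\end{equation}
Indeed, both describe the action of $w(x)$ on $H\cap N$ modulo the common kernel.

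Assume first that $v$ lies in a cycle $D\neq C$ of $X_1$. Let $y$ be the value of the corresponding marked path, and let $e=\lcm(\ell,|D|)$. Then $[X_1^e]_o=\pi^{e/\ell}$, while $[X_1^e]_v$ is conjugate to $y^{e/|D|}$. By the choice of $C$, the exponent $e/|D|$ is prime to $r$. So \eqref{order} gives $|y|_r=|\pi^{e/\ell}|_r$, against (2).

Therefore $B\subseteq C$, and $C$ is the union of the classes $BX_1^i$. It follows that each class $BX_2^i$ is contained in $C$ or disjoint from it. Hence $k$ is constant on $B$, that is, $B\subseteq C_0$. Also $Bu=B$, because $u$ fixes $o$. So the cycle $D$ of $u$ through $v$ lies in $C_0$ and differs from $\{o\}$. Let $y$ be the value of its marked path. Then $[u^{|D|}]_v$ is conjugate to $y$, and $[u^{|D|}]_o=\tau^{|D|}$. Now \eqref{order} contradicts (3).
\end{proof}

The second alternative cannot occur too often. The next lemma plays the part that the theory of crowns plays in \cite{LT}. Put
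$$\kappa=\left\lfloor\frac{\log|G|}{\log|S|}\right\rfloor.$$

\begin{lemma}\label{compl}
Given $\kappa$ admissible lifts whose homomorphisms $\phi_x$ are pairwise non-conjugate under $\aut S$, at least one of them generates $G$.
\end{lemma}

\begin{proof}
Let $R\leq U$ be the kernel of the map $F\to G/N$ given by $X_i\mapsto g_iN$, and fix a chief series of $\overline U=U/R$. Let $x$ be an admissible lift that does not generate $G$. By Proposition \ref{dich}, $w(x)=1$ for all $w\in R$. So $\phi_x$ factors through $\overline U$.

Let $B$ be the largest term of the series contained in $\ker\phi_x$, and let $A$ be the next larger term. Then $\phi_x$ maps $A/B$ isomorphically onto a minimal normal subgroup of $\phi_x(\overline U)$, and this must be $S$. Under this isomorphism $\phi_x$ becomes the conjugation action of $\overline U$ on $A/B$. So the factor $A/B$ determines $\phi_x$ up to conjugacy in $\aut S$. Since $|\overline U|\leq|G|/|S|$, at most $\kappa-1$ factors of the series are isomorphic to $S$.
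\end{proof}

Admissible lifts can be written down directly. Let $aS$ and $bS$ be the cosets of $\pi$ and $\tau$, and let $\mathcal P\subseteq aS\times bS$ be a set of pairwise inequivalent generating pairs. A \emph{choice} consists of
\begin{itemize}
\item a pair $(\pi,\tau)\in\mathcal P$;
\item for each other marked path, an element of its coset satisfying (2) or (3);
\item for each unmarked edge outside $T$, an element of its coset.
\end{itemize}

\begin{lemma}\label{choice}
Each choice is realised, as values and labels, by a unique normalised lift, and this lift is admissible. Different choices give homomorphisms $\phi_x$ that are not conjugate under $\aut S$.
\end{lemma}

\begin{proof}
The labels of all unmarked edges are prescribed. Take the marked paths in the order of Lemma \ref{marked}. At each step the prescribed value determines the label of the first edge, and that label lies in the correct coset. This gives existence and uniqueness.

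Suppose that $\alpha\in\aut S$ conjugates $\phi_x$ to $\phi_{x'}$. The two pairs from $\mathcal P$ are then equivalent, and therefore equal. So $\alpha$ centralises $\langle\pi,\tau\rangle\geq S$. Hence $\alpha=1$ and $x=x'$.
\end{proof}

\begin{cor}\label{step}
If the generating pairs in $\aut S$ are known, then at most $4(\log|G|)^2$ generating tests either find a generating lift or show that there is none.
\end{cor}

\begin{proof}
If $|S|^\rho\leq4(\log|G|)^2$, test all the normalised lifts. Otherwise take $\mathcal P$ as large as possible. By Lemmas \ref{many} and \ref{pairs}, the number of choices is at least
$$\frac{|S|}{2\log|S|}\,|S|^{(\rho-2)/2}=\frac{|S|^{\rho/2}}{2\log|S|}>\frac{\log|G|}{\log|S|}\geq\kappa.$$
Test the lifts given by $\kappa$ of them. One of these generates $G$, by Lemmas \ref{compl} and \ref{choice}.
\end{proof}

\section{Counting the generating tests}\label{count}

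\begin{proof}[Proof of Theorem \ref{tests}]
Let $1=N_0<\dots<N_\nu=G$ be the chief series. We maintain an index $i$ and a tuple $(g_1,\dots,g_d)$ that generates $G$ modulo $N_i$, with $d\leq d(G)$. At the start $i=\nu$ and $d=0$.

While $i>0$, we look for a generating lift in $G/N_{i-1}$ with respect to $N=N_i/N_{i-1}$. If $N$ is abelian we use Proposition \ref{ab}. If $N$ is non-abelian we use Corollary \ref{step} when $d\geq2$; when $d\leq1$ there is no such lift. If a lift is found, it replaces the tuple and we decrease $i$. If there is none, then $d(G)\geq d(G/N_{i-1})>d$ by Lemma \ref{gaz}. In that case we append $g_{d+1}=1$, increase $d$ and try again.

When $i=0$ the tuple is a minimum generating set. There are $\nu+d(G)\leq2\log|G|$ attempts. Each uses at most $4(\log|G|)^2$ tests, since in the abelian case $dl+1\leq(\log|G|)^2+1$.
\end{proof}

\section{Large simple groups}\label{large}

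It remains to find generating pairs when $S$ is too large to be listed. We use the standard polynomial-time algorithms for permutation groups \cite{seress}. They compute orders and pointwise stabilisers, test membership, and find images and preimages under homomorphisms. They also find an element that maps one given tuple of points to another, if there is one.

The first lemma says that the elements of a coset have few essentially different cycles through a given point.

\begin{lemma}\label{cycles}
Let $S\leq\sym(\Omega)$, let $a\in\sym(\Omega)$ normalise $S$, and let $\omega\in\Omega$. In polynomial time one can find a set $\mathcal R\subseteq aS$ of size at most $|\Omega|$ with the following property. For every $x\in aS$ there are $x'\in\mathcal R$ and $s\in S_\omega$ such that $\omega(x')^i=\omega x^is$ for all $i\geq0$.
\end{lemma}

\begin{proof}
For $j\geq1$ and $x\in aS$ put $\sigma_j(x)=(\omega,\omega x,\dots,\omega x^j)$, and let $\Sigma_j$ be the set of these tuples. The stabiliser $S_\omega$ acts on $\Sigma_j$, since $\sigma_j(x)s=\sigma_j(x^s)$ for $s\in S_\omega$.

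Fix $x$, and let $Q\leq S_\omega$ be the pointwise stabiliser of $\omega,\omega x,\dots,\omega x^{j-1}$. The elements of $aS$ that give the tuple $\sigma_j(x)$ form the coset $Qx$. The $S_\omega$-orbit of $\sigma_j(x)$ has length at least $|S_\omega:Q|$. So this orbit accounts for at least $|S_\omega|$ elements of $aS$. It follows that $S_\omega$ has at most $|S:S_\omega|\leq|\Omega|$ orbits on $\Sigma_j$.

We find orbit representatives by induction on $j$, starting from $(\omega)$. Extend each representative by each point of $\Omega$. Keep $(\omega_0,\dots,\omega_{j+1})$ if some element of $aS$ maps $(\omega_0,\dots,\omega_j)$ to $(\omega_1,\dots,\omega_{j+1})$. Then retain one tuple from each $S_\omega$-orbit. Both steps only ask whether $S$ maps one tuple to another. For $j=|\Omega|$ the tuple $\sigma_j(x)$ determines the whole cycle of $x$ through $\omega$. We let $\mathcal R$ contain one element $x$ for each representative at this last stage.
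\end{proof}

Call a simple group \emph{large} if it is $\alt(k)$ with $k\geq100$, or a classical group with natural module $V=\FF^k$ and $k\geq100$. In the first case let $r=3$, and let $\Omega$ be the set of $3$-cycles. In the second case let $r$ be the characteristic $p$ of $\FF$, and let $\Omega$ be the set of nontrivial elements of $S$ represented by a matrix $g$ such that $g-1$ has rank at most $4$. Then $|\Omega|\leq k^3$ or $|\Omega|\leq|V|^8$, respectively. The set $\Omega$ is invariant under $\aut S$ and generates $S$, so $\aut S$ acts faithfully on it. For facts on classical groups we refer to \cite[Chapter 2]{KL}.

\begin{lemma}\label{explicit}
Let $S$ be large. Every coset of $S$ in $\aut S$ contains elements $y,y'$ such that
\begin{enumerate}[(i)]
\item $|y|_r\neq|y'|_r$;
\item some power $t$ of $y$ lies in $\Omega$;
\item $y$ has at least $|S|^{1/6}$ conjugates under $C_S(t)$.
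\end{enumerate}
Given $S$ in its natural representation, such $y,y',t$ can be found in time polynomial in $k$ or in $|V|$, respectively.
\end{lemma}

\begin{proof}
If $S=\alt(k)$, let $y'$ be a cycle on a subset of $\{4,\dots,k\}$. We choose its length prime to $3$, between $k-6$ and $k-3$, and of the parity required by the coset. Take $t=(1,2,3)$ and $y=ty'$. Under $\alt(\{4,\dots,k\})$ the element $y$ has at least $(k-7)!/2\geq|S|^{1/6}$ conjugates.

Let $S$ be classical. We write
$$V=\langle e_1,\dots,e_h\rangle\oplus\langle f_1,\dots,f_h\rangle\oplus V_0,\qquad 1\leq\dim V_0\leq4.$$
In the linear case we take $\dim V_0\leq2$. In the other cases the $(e_i,f_i)$ are mutually orthogonal hyperbolic pairs, and their orthogonal complement is $V_0=\langle e_0,f_0\rangle\perp V_1$, where $(e_0,f_0)$ is hyperbolic and $V_1$ is anisotropic. The block diagonal matrices $\mathrm{diag}(g,\bar g^{-\mathsf T},1)$ with $g\in\SL_h(\FF)$ give a subgroup $L\cong\SL_h(\FF)$ of $S$. Here the bar is the involution of $\FF$ in the unitary case and the identity otherwise. We claim that every coset contains an element $\theta$ with the following property.
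\begin{quote}
$(*)$ $\theta$ acts on $L$ by applying to the entries an automorphism $\sigma$ of $\FF$. If $e$ is the order of $\sigma$, then $\theta^{2e}$ has order prime to $p$.
\end{quote}

In the linear case $\aut S=S\langle\delta,\varphi,\gamma\rangle$. Here $\delta$ multiplies one basis vector of $V_0$ by a generator of $\FF^\times$, and $\varphi$ is the Frobenius map. The automorphism $\gamma$ is the inverse transpose, followed by conjugation by the permutation matrix that exchanges each $e_i$ with $f_i$. Both $\delta$ and $\gamma$ centralise $L$. Any $\theta\in\langle\delta,\varphi,\gamma\rangle$ has $\theta^{2e}\in\langle\delta\rangle$, and so satisfies $(*)$.

In the other cases each automorphism is induced by a semisimilarity $\theta_0$, with field automorphism $\sigma$ and multiplier $\mu$. By Witt's lemma there is an isometry $g$ such that $\theta_0g$ maps $e_i\mapsto e_i$ and $f_i\mapsto\mu f_i$ for $0\leq i\leq h$. Let $J$ be the group of isometries that permute $\langle e_0\rangle$ and $\langle f_0\rangle$ and are trivial on $\langle e_0,f_0\rangle^\perp$. In the unitary case $J$ contains isometries of every possible determinant. In the orthogonal case it contains reflections in vectors of every nonzero norm. So in all cases $g=g_0g_1$, where $g_0$ represents an element of $S$ and $g_1\in J$. Put $\theta=\theta_0g_0=\theta_0gg_1^{-1}$. This map fixes $e_i$ and multiplies $f_i$ by $\mu$ for $i\geq1$, permutes $\langle e_0\rangle$ and $\langle f_0\rangle$, and preserves $V_1$. Thus it acts on $L$ as $\sigma$. The map $\theta^e$ is linear, and its square is diagonal on the $e_i$ and $f_i$ for $i\geq0$. The similarities of $V_1$ form a group with a $p'$-subgroup of index at most $2$. Hence $(*)$ holds, and the claim is proved.

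Choose $\lambda\in\FF$ whose trace $\lambda_1$ to the fixed field of $\sigma$ is nonzero. Let $z\in L$ act on $\langle e_1,e_2,e_3\rangle$ as an upper unitriangular matrix with both superdiagonal entries equal to $\lambda$, and fix $e_4,\dots,e_h$. Then
$$(\theta z)^e=\theta^ez_1,\qquad z_1=z^{\sigma^{e-1}}\cdots z^\sigma z.$$
The matrix $z_1$ is unitriangular on $\langle e_1,e_2,e_3\rangle$, with both superdiagonal entries equal to $\lambda_1$. So $t=z_1^2$ is a nontrivial $p$-element, also when $p=2$, and $t\in\Omega$.

Choose $s$ odd and prime to $p$, with $h-6\leq s\leq h-3$. Let $w\in L$ permute $e_4,\dots,e_{s+3}$ cyclically and fix the other $e_i$. It commutes with $\theta$ and with $z$. Put $y=\theta zw$ and $y'=\theta$. Then
$$y^{2e}=\theta^{2e}\,t\,w^{2e},$$
where the three factors commute and the first and last have order prime to $p$. So $t$ is a power of $y$, and $|y|_p>(2e)_p\geq|y'|_p$. This proves (i) and (ii).

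The subgroup $L_1\cong\SL_s(\FF)$ of $L$ supported on $e_4,\dots,e_{s+3}$ centralises $z$ and $t$. A matrix $(g_{ij})\in L_1$ commutes with $y$ only if $g_{i+1,j+1}=g_{ij}^\sigma$, with indices modulo $s$. Such a matrix is determined by its first row. Since $s\geq k/2-8$ and $k\geq100$, the number of $L_1$-conjugates of $y$ is at least
$$|\SL_s(\FF)|/|\FF|^s\geq|\FF|^{s^2-s-2}\geq|\FF|^{k^2/6}\geq|S|^{1/6}.$$

For the last statement, the basis can be found by searching through $V$. There are at most $|\FF|^{18}$ maps $\theta$ of the shapes described above. We list them, and find one in the given coset by membership tests in $S\leq\sym(\Omega)$.
\end{proof}

To reach the natural representation we use the following result of Kantor \cite{kantor}; see also \cite{KLM}.

\begin{thm}\label{kantor}
A simple group $S\leq\sym(n)$ of order at least $n^9$ is alternating or classical. In polynomial time one can construct its natural action in the first case. In the second case one can construct its natural module and form, together with matrices representing the generators of $S$.
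\end{thm}

By the known orders and minimal degrees of the simple groups \cite[Chapter 5]{KL}, there is an absolute constant $c\geq9$ such that every simple group $S\leq\sym(n)$ with $|S|>n^c$ is large. For a large classical group $S\leq\sym(n)$ the minimal degrees also give $|V|\leq n^2$. We fix this constant $c$.

\begin{prop}\label{local}
Let $S\leq\sym(n)$ be simple, with $|S|>n^c$, and let $a,b\in\aut S$ be given by their effect on generators. In polynomial time one can find
\begin{enumerate}[(i)]
\item the faithful action of $\aut S$ on $\Omega$, and the separating prime $r$;
\item elements $y,y'\in bS$ with $|y|_r\neq|y'|_r$;
\item $n$ pairwise inequivalent generating pairs in $aS\times bS$.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{kantor} allows us to list $\Omega$, which has polynomial size, and to evaluate any given automorphism on it. So (i) and (ii) follow from Lemma \ref{explicit}. Let $y\in bS$ and $t=y^j\in\Omega$ be as in that lemma.

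Every proper quotient of $A=\langle S,a\rangle$ is cyclic. By a theorem of Burness, Guralnick and Harper \cite[Theorem 1]{BGH}, every nontrivial element of such a group generates it together with one further element. So $A=\langle t,x\rangle$ for some $x$. As $xS$ generates $A/S$, we may replace $x$ with another generator of $\langle x\rangle$ and assume that $x\in aS$. The conjugates $t^{x^i}$ generate a nontrivial normal subgroup of $A$ contained in $S$. Hence they generate $S$.

Apply Lemma \ref{cycles} with $\omega=t$. For some $x'\in\mathcal R$ the elements $t^{(x')^i}$ are the images of the $t^{x^i}$ under one inner automorphism, so they also generate $S$. By testing the members of $\mathcal R$ we therefore find $x'\in aS$ with $S\leq\langle x',t\rangle$.

The group $C_S(t)$ is a point stabiliser on $\Omega$, and $|S|^{1/6}>n$. So the orbit algorithm, stopped after $n$ points, gives distinct conjugates $y_1,\dots,y_n$ of $y$ under $C_S(t)$. Each satisfies $y_i^j=t$, so $(x',y_i)$ is a generating pair. An automorphism carrying one of these pairs to another fixes $x'$ and $t$, and is therefore trivial. So the pairs are inequivalent.
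\end{proof}

\section{Permutation groups}

\begin{prop}\label{permstep}
Let $G\leq\sym(n)$, let $N=M/K$ be a chief factor of $G$, and let $G=\langle g_1,\dots,g_d\rangle M$. In polynomial time one can find a lift generating $G/K$, or show that there is none.
\end{prop}

\begin{proof}
A generating test for $G/K$ is the computation of the order of a subgroup of $\sym(n)$. If $N$ is abelian, we apply Proposition \ref{ab} to the given generators of $M$. If $N$ is non-abelian and $d\leq1$, there is no generating lift. So let $N$ be non-abelian and $d\geq2$. We use the notation of Section \ref{nonab} for the group $G/K$.

A composition series of $M$ through $K$, computed as in \cite{KaLu}, gives a simple factor $M_0/K$ of $N$. The other factors are its conjugates. Let $P$ be the first term of a point stabiliser chain of $M_0$ such that $PK\neq M_0$. Then $PK$ has index at most $n$ in $M_0$, and the action of $M_0$ on its cosets has kernel $K$. Thus we may regard $S$ as a subgroup of $\sym(n)$.

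If $|S|\leq n^c$, we list $S$, choose two generators, and list $\aut S$ by trying all their possible images. We let $\aut S$ act on the elements of $S$. Exhaustive search gives a separating prime, and representatives of the equivalence classes of generating pairs. If $|S|>n^c$, we represent $\aut S$ and choose $r$ as in Proposition \ref{local}.

In both cases we can now construct $\Gamma$, the marked paths, $T$ and the labels of $(g_1,\dots,g_d)$. The marked paths have polynomial length, so we can also compute the labels that realise a given choice. Each of these differs from the original label by an inner automorphism. Taking preimages of these inner automorphisms in the appropriate conjugates of $M_0$, we recover the lift as a tuple of permutations.

If $|S|\leq n^c$, we follow the proof of Corollary \ref{step}. It constructs and tests at most $4(\log n!)^2$ lifts.

If $|S|>n^c$, then $\kappa\leq n$, because $|G|\leq n^n$. Let $\mathcal P$ consist of $\kappa$ of the pairs given by Proposition \ref{local}(iii). We extend each of them to a choice. The unmarked edges keep their original labels. For each of the other marked paths, one of the two elements given by Proposition \ref{local}(ii) satisfies the required condition (2) or (3). By Lemmas \ref{compl} and \ref{choice}, one of the resulting $\kappa$ lifts generates $G/K$, and we find it by testing them all.
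\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{effective}]
A chief series of $G$ through given normal subgroups can be computed in polynomial time \cite{KaLu,ronyai}, and its length is at most $\log n!$.

For Theorem \ref{main}, run the procedure of Section \ref{count} on the part of the series above $K$. Each of its at most $2\log n!$ attempts is carried out by Proposition \ref{permstep}.

For Theorem \ref{effective}, apply Proposition \ref{permstep} successively to the chief factors between $M$ and $K$, starting from the top. If every step succeeds, the final tuple is the required lift. If a step fails, then by Lemma \ref{gaz} a quotient of $G/K$ needs more than $d$ generators, and so $d(G/K)>d$.
\end{proof}

\end{document}
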